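\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\avg}{avg}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\begin{document}
\title[Quasilinear parabolic equations with exponential absorption]
{Quasilinear parabolic equations with exponential absorption and measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}

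\begin{abstract}
We consider the Dirichlet problem for $u_t-\dv A(x,t,\nabla u)+g(u)=\mu$,
$u(\cdot,0)=\omega$, where $A$ is of $p$-Laplace type,
$g(u)\sim\sign(u)e^{a|u|^q}$, and $\mu,\omega$ are bounded measures. For every
$p>1$ we prove uniqueness, we show that $\omega$ is an admissible initial datum
exactly when $|\omega|$ is at most $(p/a)^{1/q}$ times a logarithmic Hausdorff
measure, and we give a Hausdorff condition of optimal order on $\mu$. For
$p>2N/(N+1)$ and arbitrary $(\mu,\omega)$ we determine the exact value of $a$ at
which solvability is lost.
\end{abstract}
\maketitle

\section{Introduction}
Fix a bounded Lipschitz domain $\Omega\subset\R^N$, $N\ge2$, and $T>0$. Put
$Q_T=\Omega\times(0,T)$ and $D=\Omega\times[0,T)$, and write $z=(x,t)$. Given
$a>0$, $q\ge1$ and an integer $\ell\ge1$, let
\[
g(s)=\sign(s)\Big(e^{a|s|^q}-\sum_{j=0}^{\ell-1}\frac{(a|s|^q)^j}{j!}\Big).
\]
The subject of this paper is the problem
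\begin{equation}\label{P}
\left\{\begin{aligned}
u_t-\dv A(z,\nabla u)+g(u)&=\mu&&\text{in }Q_T,\\
u&=0&&\text{on }\partial\Omega\times(0,T),\\
u(\cdot,0)&=\omega&&\text{in }\Omega,
\end{aligned}\right.
\end{equation}
with bounded signed Radon measures $\mu$ on $Q_T$ and $\omega$ on $\Omega$. The
Carath\'eodory field $A$ satisfies, for some $1<p<\infty$ and $\Lambda\ge1$,
\begin{equation}\label{A}
|A(z,\xi)|\le\Lambda|\xi|^{p-1},\qquad
(A(z,\xi)-A(z,\xi'))\cdot(\xi-\xi')\ge\Lambda^{-1}(|\xi|+|\xi'|)^{p-2}|\xi-\xi'|^2 .
\end{equation}

For the elliptic equation $-\Delta u+e^u-1=\nu$, V\'azquez \cite{Va} found all
admissible measures in the plane. Bartolucci, Leoni, Orsina and Ponce \cite{BLOP}
proved that $\nu\le4\pi\cH^{N-2}$ is sufficient when $N\ge3$. The elliptic
$p$-Laplacian was treated in \cite{BNV} by means of Wolff potentials.

For \eqref{P}, Bidaut-V\'eron and Q.-H. Nguyen \cite[Theorem 2.5]{BN} obtained
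existence when $\frac{2N+1}{N+1}<p<N$, $q>1$, $\omega\in L^1$, and $|\mu|$ is
dominated, up to an integrable function, by a tensor product whose spatial factor
has a small fractional maximal function. Their field is independent of $t$ but
need only be strictly monotone. For the heat operator, P.-T. Nguyen
\cite[Theorem 1.2]{Ng} removed the product structure. He proved existence and
uniqueness for integrable perturbations of data such that, for all centres and
radii,
\begin{equation}\label{Ng}
\begin{gathered}
\omega^\pm(B_\rho)\le M_1\rho^N\big(\ln(\rho^{-1}\vee2)\big)^{1/\alpha},\\
\mu^\pm\big(B_\rho\times(t-\tfrac{\rho^2}2,t+\tfrac{\rho^2}2)\big)
\le M_2\rho^N\big(\ln(2d\rho^{-1}\vee2)\big)^{-\beta}.
\end{gathered}
\end{equation}
Here $\alpha\ge q$, $1-\frac1q\le\beta<1$, $d=\operatorname{diam}\Omega+T$, and
$M_1,M_2$ are small. These results give sufficient conditions only. For related
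work see \cite{AJV} on reduced measures and \cite{QH} on operators of linear
growth.

We extend the theorem of \cite{Ng} to all operators \eqref{A}, make its condition
on $\omega$ necessary and sufficient, and then find the solvability threshold for
arbitrary data.

\smallskip\noindent\textbf{Notations and terminology.}
We write $Lu=u_t-\dv A(z,\nabla u)$, $T_k(s)=\max(-k,\min(s,k))$ and
$p'=p/(p-1)$. The average over $E$ is $\avg_E$, and $\iint$ is integration in
$dz$. The data are merged into the measure $\sigma=\mu+\omega\otimes\delta_0$ on
$D$, of total variation $\|\sigma\|$. Narrow convergence is tested on
$C(\overline{Q_T})$. A measure $\nu=f\,dz+u_0\,dx\otimes\delta_0$ with bounded
$f,u_0$ is called \emph{regular}. The \emph{energy solution} of $Lu=\nu$ is the
bounded function $u\in L^p(0,T;W^{1,p}_0(\Omega))\cap C([0,T];L^2(\Omega))$ with
$Lu=f$ and $u(0)=u_0$.

\begin{definition}
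Let $u\in L^1(Q_T)$ and $e^{a|u|^q}\in L^1(Q_T)$.

(a) $u$ is a \emph{weak solution} of \eqref{P} if
$T_ku\in L^p(0,T;W^{1,p}_0(\Omega))$ and $\iint|\nabla T_ku|^p\le Ck$ for all
$k\ge1$, and
\[
\iint\big(-u\phi_t+A(z,\nabla u)\cdot\nabla\phi+g(u)\phi\big)=\int\phi\,d\sigma
\qquad\forall\phi\in C_c^\infty(D).
\]

(b) $u$ is a \emph{solution} of \eqref{P} if it is the $L^1$ limit of energy
solutions of $Lu_n=\sigma_n-f_n$, where $\sigma_n$ is regular,
$\sigma_n^\pm\to\sigma^\pm$ narrowly, $f_n$ is bounded, and $f_n\to g(u)$ in $L^1$.
\end{definition}

Every solution is a weak solution (Section 2). For the heat operator in a $C^2$
domain, (b) is the notion used in \cite{Ng}, by linear approximation. For small
$\rho$ set
\[
h_1(\rho)=(\ln\tfrac1\rho)^{\frac1q},\qquad h_2(\rho)=(\ln\tfrac1\rho)^{\frac1q-1},\qquad
Q_\rho(z)=B_\rho(x)\times\{s:|s-t|<\tfrac12\rho^ph_2(\rho)^{2-p}\}.
\]
Let $\cH_1$ on $\R^N$ and $\cH_2$ on $\R^{N+1}$ be the Hausdorff measures
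\begin{align*}
\cH_1(E)&=\lim_{\delta\to0}\inf\Big\{\sum|B_{r_i}|h_1(r_i):E\subset\bigcup B_{r_i}(x_i),\ r_i<\delta\Big\},\\
\cH_2(E)&=\lim_{\delta\to0}\inf\Big\{\sum r_i^Nh_2(r_i):E\subset\bigcup Q_{r_i}(z_i),\ r_i<\delta\Big\}.
\end{align*}
Finally, put $b_*=(p/a)^{1/q}$.

\begin{theorem}\label{T1}
Let $1<p<\infty$.
\begin{enumerate}
\item[(i)] For any $\mu$ and $\omega$, problem \eqref{P} has at most one weak solution.
\item[(ii)] There is $M_2=M_2(N,p,\Lambda,a,q)>0$ such that \eqref{P} has a solution whenever
\[
|\omega|\le b_*\cH_1\qquad\text{and}\qquad|\mu|\le M_2\cH_2 .
\]
\item[(iii)] If \eqref{P} has a weak solution for some $\mu$, then $|\omega|\le b_*\cH_1$.
\item[(iv)] If $p\le N$, there is $\mu\ge0$, bounded by a finite multiple of
$\cH_2$, for which \eqref{P} with $\omega=0$ has no solution.
\end{enumerate}
\end{theorem}

Both Hausdorff measures are infinite on sets of positive Lebesgue measure, so the
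conditions in (ii) are unaffected by integrable perturbations. For $p=2$,
\eqref{Ng} implies $|\omega|\le M_1|B_1|^{-1}\cH_1$ and $|\mu|\le M_2\cH_2$.
Hence Theorem \ref{T1} contains \cite[Theorem 1.2]{Ng}. For $\alpha=q$ it allows
$M_1=|B_1|(2/a)^{1/q}$, which is $2^{1+2/q}$ times the value used there. Note
that the admissible initial data depend on $A$ only through $p$.

For $\mu$ the exact condition has to involve the operator. A \emph{potential} of
a bounded measure $\nu\ge0$ on $D$ is an $L^1$ limit of energy solutions of
$LU_n=\nu_n$, where $\nu_n\ge0$ is regular and $\nu_n\to\nu$ narrowly. Potentials
exist if $p>2N/(N+1)$. For the heat operator they are the Green potentials. Put
\[
\rho_j=2^{-j},\qquad\gamma_j=h_1(\rho_j),\qquad\tau_j=\rho_j^p\gamma_j^{2-p}.
\]
For a potential $U$, a point $z\in D$, an open interval $I\Subset(0,\infty)$ with
rational endpoints, and large $j$, let
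\[
U_{j,I}(z)=\operatorname*{ess\,inf}_{B_{\rho_j}(x)\times(t+\tau_jI)}U,\qquad
\Theta_U(z)=\sup_I\ \operatorname*{st-lim\,sup}_{j\to\infty}\frac{U_{j,I}(z)}{\gamma_j}.
\]
The statistical upper limit \cite{FO} of a sequence $(y_j)$ is the infimum of the
$b$ for which $\{j:y_j>b\}$ has density zero in $\mathbb N$. Each $U_{j,I}$ is
upper semicontinuous, so $\Theta_U$ is Borel.

\begin{theorem}\label{T2}
Let $p>2N/(N+1)$, and let $\mu,\omega$ be arbitrary. For each $\theta\in(0,1)$
choose any potentials $U_\theta^\pm$ of $\theta\sigma^\pm$, where $U_\theta^-$
refers to the field $-A(z,-\xi)$. Set
\[
\Theta=\sup_{0<\theta<1}\ \max_\pm\ \|\Theta_{U_\theta^\pm}\|_{L^\infty(\sigma^\pm)}\in[0,\infty].
\]
Then \eqref{P} has a solution if $a\Theta^q<p$, and has none if $a\Theta^q>p$.

If $p=2$ and $A$ is positively homogeneous of degree one in $\xi$, then \eqref{P}
has a solution if and only if $a\Theta^q\le2$, and $\Theta$ may be computed with
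$\theta=1$.
\end{theorem}

In particular $\Theta$ does not depend on the potentials chosen. For example,
take the heat operator, $N=2$, $q=1$ and $\mu=m\,\delta_{x_0}\otimes dt$ with
$m>0$. Then $\Theta=m/2\pi$, and we recover V\'azquez's bound $am\le4\pi$.
Theorem \ref{T2} does not decide the single value $a=p/\Theta^q$ for general $A$,
and it does not cover $p\le2N/(N+1)$. Nor do we prove that every weak solution is
a solution.

Section 2 contains estimates for bounded data. In Section 3 we build cut-off
functions from a potential by averaging over many scales; this takes the place of
linearity and of pointwise potential bounds. Uniqueness and stability are proved
in Section 4. Existence and nonexistence are derived in Section 5.

\section{Estimates on solutions with bounded data}
Functions are extended by zero outside $\Omega$, and we write $A(\nabla u)$ for
$A(z,\nabla u)$. Statements about $u_+$ have counterparts for $u_-$, obtained by
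passing to $-A(z,-\xi)$. The scaling
$u\mapsto\lambda^{-1}u(\rho x,\rho^p\lambda^{2-p}t)$ preserves \eqref{A} and
divides masses by $\lambda\rho^N$.

Let $b$ be continuous and nondecreasing with $b(0)=0$, and let $\nu$ be regular.
The problem $Lu+b(u)=\nu$ has a unique energy solution, and the comparison
principle holds. Testing with truncations and using the Gagliardo--Nirenberg
inequality gives
\begin{equation}\label{basic}
\begin{gathered}
\sup_t\int|u(t)|\le\|\nu\|,\qquad\iint|b(u)|\le\|\nu\|,\qquad
\iint|\nabla T_ku|^p\le\Lambda k\|\nu\|,\\
|\{|u|>k\}|\le C(N,p,\Lambda)\|\nu\|^{1+p/N}k^{1-p-p/N}.
\end{gathered}
\end{equation}
Let $u,\tilde u$ be energy solutions with right-hand sides $f,\tilde f$, and let
$k\ge0$. Put $y=u-\tilde u-k$ and $F=A(\nabla u)-A(\nabla\tilde u)$. Test with
$\delta^{-1}T_\delta(y_+)\phi$, where $\phi\ge0$ is Lipschitz on
$\overline{Q_T}$, and let $\delta\to0$. This gives Kato's inequality
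\begin{equation}\label{kato}
\Big[\int y_+\phi\Big]_{t_1}^{t_2}\le
\int_{t_1}^{t_2}\!\!\int_{\{y>0\}}\big(y\phi_t-F\cdot\nabla\phi+(f-\tilde f)\phi\big).
\end{equation}
Set $\eps_0=\frac12\min(p-1,\frac1N)$, $s_0=(1+\eps_0)(p-1)$,
$\psi(v)=1-(1+v)^{-\eps_0}$ and $\Psi(v)=\int_0^v\psi$. For $v=(u-k)_+$ and
Lipschitz $\zeta\ge0$, the test function $\psi(v)\zeta^p$ gives
\begin{equation}\label{cacc}
\Big[\int\Psi(v)\zeta^p\Big]_{t_1}^{t_2}+\frac1{2\Lambda}\iint\psi'(v)|\nabla v|^p\zeta^p
\le\iint\Big(v|\partial_t\zeta^p|+C(v\wedge1)(1+v)^{s_0}|\nabla\zeta|^p+f\psi(v)\zeta^p\Big).
\end{equation}
We also use Poincar\'e's inequality in the following form. If
$|\{v\le k\}\cap B_\rho|\ge\eps|B_\rho|$ and $k'>k$, then
\begin{equation}\label{poin}
(k'-k)^p|\{v\ge k'\}\cap B_\rho|\le C_\eps\rho^p\int_{B_\rho\cap\{k<v<k'\}}|\nabla v|^p .
\end{equation}

The first lemma is a version of the compactness theorem of \cite{BDGO}.

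\begin{lemma}\label{comp}
Let $u_n$ be energy solutions of $Lu_n=\nu_n$ with $\sup\|\nu_n\|<\infty$. Along
a subsequence, $u_n\to u$ and $\nabla u_n\to\nabla u$ a.e., and
$A(\nabla u_n)\to A(\nabla u)$ in $L^1$. Moreover
$\iint_{\{|u_n|>k\}}|\nabla u_n|^{p-1}\le Ck^{-1/N}$. If $p>2N/(N+1)$, then
$u_n\to u$ in $L^s$ for some $s>1$.
\end{lemma}

\begin{proof}
Let $S\in C^2(\R)$, with $S(0)=0$ and $S'$ compactly supported. Then $S(u_n)$ is
bounded in $L^p(W^{1,p}_0)$, and $\partial_tS(u_n)$ is bounded in
$L^{p'}(W^{-1,p'})+L^1$. The Aubin--Simon lemma \cite{Si} and \eqref{basic} give
a.e.\ convergence. Testing the difference of two equations with
$T_\eps(u_n-u_m)$ yields
\[
\iint_{\{|u_n-u_m|<\eps\}}(A(\nabla u_n)-A(\nabla u_m))\cdot\nabla(u_n-u_m)\le C\eps .
\]
By \eqref{basic}, $\nabla u_n$ is bounded in measure. By \eqref{A} it is
therefore Cauchy in measure. H\"older's inequality and \eqref{basic} give
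$\iint_{\{k<|u_n|\le2k\}}|\nabla u_n|^{p-1}\le Ck^{-1/N}$. This proves the tail
bound and the equi-integrability of $A(\nabla u_n)$. The last assertion follows
from \eqref{basic}, because $p-1+p/N>1$ in that range.
\end{proof}

Consequently every solution is a weak solution. Since
$\iint f_n\sign u_n\le\|\sigma_n\|$, it satisfies
\begin{equation}\label{solbd}
\iint|g(u)|\le\|\sigma\|,\qquad\iint|\nabla T_ku|^p\le2\Lambda k\|\sigma\|.
\end{equation}
For a weak solution $u$, apply H\"older's inequality on the sets
$\{l<|u|\le l+1\}$. For $a'<a$, $0<s<p$ and $k\ge1$ we get
\begin{equation}\label{tail}
\iint_{\{|u|>k\}}|u|\le Ce^{-a'k^q},\qquad
\iint_{\{|u|>k\}}|\nabla u|^s\le Ce^{-a'(1-s/p)k^q}.
\end{equation}
The constants are uniform in $u$ under the bounds \eqref{solbd}. In particular
$u\in L^s(W_0^{1,s})$ for $1\le s<p$.

The next estimate is in the spirit of \cite{DH}.

\begin{lemma}\label{short}
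There are $C,\alpha,\kappa_0>0$, depending only on $N,p,\Lambda$, with the
following property. Let $u$ be an energy solution with $f\le0$ on $\{u>0\}$, and
suppose $\avg_{B_\rho(y)}u_0^+\le\lambda$ for all $y\in\R^N$. If
$t=\kappa\rho^p\lambda^{2-p}\le T$ with $\kappa\le\kappa_0$, then
\[
\int_0^t\!\!\int_{B_\rho(y)}|\nabla u_+|^{p-1}\le C\kappa^\alpha\lambda\rho^{N+1}
\qquad\forall y\in\R^N .
\]
\end{lemma}

\begin{proof}
Scale so that $\rho=\lambda=1$, and put $v=u_+$. Define
\[
E(t)=\sup_y\Big(\sup_{s\le t}\int_{B_1(y)}(1+v(s))+\int_0^t\!\!\int_{B_1(y)}\psi'(v)|\nabla v|^p\Big),
\qquad X(t)=\sup_y\int_0^t\!\!\int_{B_1(y)}(1+v)^{s_0}.
\]
The function $E$ is continuous, and \eqref{cacc} gives $E\le C_1(1+X)$. Let
$s_1=p-1-\eps_0+p/N$, so that $s_1>s_0$. Apply the Gagliardo--Nirenberg
inequality to $(1+v)^{(p-1-\eps_0)/p}$. For $t\le1$ it bounds
$\int_0^t\int_{B_1(y)}(1+v)^{s_1}$ in terms of $E(t)$. Hence
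$X(t)\le t^{1-s_0/s_1}\Gamma(E(t))$, with an increasing function $\Gamma$
depending only on $N,p$. By continuity, $E(t)\le2C_1$ for $t\le\kappa_0$. Finally
$\int_0^t\int_{B_1(y)}|\nabla v|^{p-1}\le CE^{1/p'}X^{1/p}$.
\end{proof}

\begin{lemma}\label{morrey}
There is $\delta=\delta(N,p,\Lambda)>0$ with the following property. Let $H_j>0$,
$j\ge1$, satisfy $\frac12\le H_{j+1}/H_j\le1$ and $k_j:=H_1+\dots+H_j\to\infty$.
Let $f\ge0$ be bounded, with $\|f\|_1\le\delta H_1$ and
\[
\iint_{B_{\rho_j}(y)\times I}f\le\delta H_j\rho_j^N
\quad\text{for all $j$, all $y$, and all intervals with }|I|=\rho_j^pH_j^{2-p}.
\]
Then the energy solution of $LU=f\,dz$ satisfies
$|\{U>2k_j\}|\le C\rho_j^pk_j^{1-p}\|f\|_1$.
\end{lemma}

\begin{proof}
Put $U=0$ for $t<0$. For a small $\kappa<\frac12$, consider the property
\[
(\mathrm P_t)\qquad|\{U(s)>k_j\}\cap B_{\rho_j}(y)|\le\kappa|B_{\rho_j}|
\quad\text{for all }j\ge1,\ y\in\R^N,\ s\le t.
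\]
It holds for $t=0$. By \eqref{basic}, the inequality with $j=1$ holds at all
times if $\delta\le\kappa|B_{1/2}|$.

Assume $(\mathrm P_t)$ and fix $j$. Scale so that $\rho_j=H_j=1$, and let
$v=(U-k_j)_+$. For integers $m\ge0$ we have $k_{j+m}\le k_j+m$. So for $s\le t$
the set $\{v(s)>m\}$ fills at most half of any ball of radius
$(2\kappa)^{1/N}2^{-m}$. Let $0<\varsigma<1$. Applying \eqref{poin} in such balls,
we find for a.e.\ $s\le t$
\begin{align*}
\int_{B_2(y)}\big(v+(v\wedge1)(1+v)^{s_0}\big)
&\le C\varsigma\kappa+C\sum_{m\ge0}(m+3)^{2p}|\{v>m+\varsigma\}\cap B_2(y)|\\
&\le C\varsigma\kappa+C\kappa^{p/N}\varsigma^{-p}\int_{B_4(y)}\psi'(v)|\nabla v|^p .
\end{align*}
Let $E$ be the supremum, over $y$ and $s\le t$, of
$\int_{B_1(y)}\Psi(v(s))+\int_{s-1}^s\int_{B_1(y)}\psi'(v)|\nabla v|^p$. It is
finite, and \eqref{cacc} on $B_2(y)\times(s-2,s)$ gives
\[
E\le C_1\big(\delta+\varsigma\kappa+\kappa^{p/N}\varsigma^{-p}E\big),\qquad C_1=C_1(N,p,\Lambda).
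\]
Choose $\varsigma$ with $8C_1\varsigma\le\Psi(\frac14)|B_{1/2}|$, then $\kappa$
with $C_1\kappa^{p/N}\varsigma^{-p}\le\frac12$, then $\delta\le\varsigma\kappa$.
Then $E\le4C_1\varsigma\kappa$. In the original variables this implies
\[
|\{U(s)>k_j+H_j/4\}\cap B_{\rho_{j+1}}(y)|\le\tfrac\kappa2|B_{\rho_{j+1}}|\qquad(s\le t).
\]
Now $k_{j+1}\ge k_j+H_j/2$, only finitely many $k_j$ lie below $\sup U$, and
$U\in C([0,T];L^1)$. Hence $(\mathrm P_{t+\eps})$ holds with $\eps>0$ independent
of $t$. So $(\mathrm P_T)$ holds, and we conclude by \eqref{poin} and
\eqref{basic}.
\end{proof}

\section{Estimates on potentials}
We use two known properties of an energy solution $U\ge0$ with nonnegative data.
They are the De Giorgi lemma \cite[Chapter 3, Lemma 3.1]{DGV} and the expansion
of positivity \cite[Chapter 4, Sections 2, 4, 5]{DGV}. Both hold for all $p>1$.
\begin{enumerate}
\item[(DG)] Let $P'\Subset P\subset Q_T$ be cylinders and let $\eps'>0$. There is
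$\eps>0$, depending only on $N,p,\Lambda,\eps'$ and on $(P',P)$ up to
translation, such that $\iint_P(1-U)_+\le\eps$ implies $U\ge1-\eps'$ a.e.\ in $P'$.
\item[(EP)] Given $c>0$, there are $c',R>0$ and a nonempty open interval
$I\subset(0,R)$, depending only on $N,p,\Lambda,c$, such that the following holds.
If $B_R(x)\times[t,t+R]\subset Q_T$ and $|\{U(t)\ge c\}\cap B_2(x)|\ge c$, then
$U\ge c'$ a.e.\ in $B_3(x)\times(t+I)$.
\end{enumerate}
Property (DG) passes to potentials by $L^1$ convergence. We first deduce a weak
Harnack inequality; compare \cite{Ku} for $p>2$.

\begin{lemma}\label{harnack}
Let $p>2N/(N+1)$. There are $c_0,R_0>0$ and a nonempty open interval
$I_0\subset(0,R_0)$, depending only on $N,p,\Lambda$, such that every potential
$U$ has the following property for a.e.\ $t$. If
$B_{R_0\rho}(x)\times[t,t+R_0\rho^p\lambda^{2-p}]\subset Q_T$ and
$\avg_{B_\rho(x)}U(t)>\lambda$, then
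\[
U\ge c_0\lambda\quad\text{a.e.\ in }B_{3\rho}(x)\times(t+\rho^p\lambda^{2-p}I_0).
\]
\end{lemma}

\begin{proof}
By approximation we may assume that $U$ is an energy solution. Scale and
translate so that $\rho=\lambda=1$ and $(x,t)=(0,0)$. Let $V\le U$ solve $LV=0$,
starting from the multiple of $U(0)1_{B_1}$ that has mass $|B_1|$. By Lemma
\ref{short} and the equation, $\int_{B_2}V(t_1)\ge|B_1|/2$ for some
$t_1=t_1(N,p,\Lambda)>0$. The function $s\mapsto\int(V(s)-K)_+$ is nonincreasing
by \eqref{kato}. Its integral in $s$ is at most $CK^{2-p-p/N}$ by \eqref{basic}.
So $\int(V(t_1)-K)_+\le|B_1|/4$ for some $K=K(N,p,\Lambda)$. It follows that
$|\{V(t_1)\ge c\}\cap B_2|\ge c$ with $c=c(N,p,\Lambda)>0$, and (EP) applies.
\end{proof}

Fix a potential $U$, a compact set $Z\subset D$, and numbers $0<\eps<\frac14$ and
$0<c_1<c_2$. Fix smooth probability densities $\varphi_1$ and $\varphi_2$,
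supported in $\overline B_3$ and in a compact subset of $(0,\infty)$
respectively. Let $\Phi$ be smooth and nondecreasing, with $\Phi=0$ on
$(-\infty,1-2\eps]$ and $\Phi=1$ on $[1-\eps,\infty)$. For large $k$ put
\[
J_k=\{j:c_1k\le\gamma_j<c_2k\},\qquad n_k=\#J_k\asymp k^q,\qquad w=\min(U,k)/k,
\]
\begin{equation}\label{eta}
w_j(z)=\iint w(x+\rho_jy,t+\tau_js)\varphi_1(y)\varphi_2(s)\,dy\,ds,\qquad
\eta_k=\frac1{n_k}\sum_{j\in J_k}\Phi(w_j).
\end{equation}
These functions are smooth near $Z$. For $j\in J_k$ we have
$\tau_j\asymp\rho_j^pk^{2-p}$ and
$\rho_j|\nabla w_j|+\tau_j|\partial_tw_j|\le C$. Since $\rho_j=e^{-\gamma_j^q}$,
\begin{equation}\label{lip}
|\nabla\eta_k|\le Ce^{c_2^qk^q},\qquad|\partial_t\eta_k|\le Ck^{p-2}e^{pc_2^qk^q}.
\end{equation}
The next result shows that $\eta_k$ varies very little where $U$ is above $k$,
and also, apart from increases in time, where $U$ is somewhat below $k$.

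\begin{proposition}\label{cut}
There are $C,\alpha>0$ such that, for all large $k$,
\begin{gather}
\iint_{Z\cap\{U\ge k\}}(1-\eta_k)\le Ce^{-pc_1^qk^q},\label{c1}\\
\iint_{Z\cap\{U\le(1-3\eps)k\}}\big(k^{p-1}|\nabla\eta_k|^p+k(\partial_t\eta_k)_-\big)\le Ck^{-\alpha}.\label{c2}
\end{gather}
Assume in addition that $p>2N/(N+1)$, and that
$\supp\varphi_2\subset(cc_0)^{p-2}I_0$ for all $c\in[c_1,c_2]$. Then for all
$K\ge k$
\begin{equation}\label{c3}
\iint_{Z\cap\{U\ge K\}}\big(|\nabla\eta_k|^p+k^{2-p}|\partial_t\eta_k|\big)
\le Ck^{-q}(k/K)^{p/N}K^{1-p}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: Pointwise inequalities.} Put $U=0$ for $t<0$. Subtract \eqref{kato},
with $\tilde u=0$, from the equation of $U_n$, and pass to the limit by Lemma
\ref{comp}. We obtain
\[
w_t-\dv F=\pi\ge0\quad\text{in }\Omega\times(-\infty,T),\qquad
F=k^{-1}A(\nabla U)1_{\{U<k\}}.
\]
Here $|F|\le\Lambda k^{p-2}|\nabla w|^{p-1}$. A fixed test function shows that
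$\pi$ has mass at most $C/k$ in a fixed neighbourhood of $Z$. Let $M_x$ and $M_t$
be the maximal operators in space and in time, and put
\[
G=M_tM_x|\nabla w|+\big(M_tM_x|\nabla w|^{p-1}\big)^{1/(p-1)},\qquad
e_j=\rho_jG+(\rho_jG)^{p-1}.
\]
The maximal theorem in $L^p$ and $L^{p'}$, with \eqref{basic}, gives
$\iint G^p\le Ck^{1-p}$.

Let $\bar w(s)=\int w(x+\rho_jy,s)\varphi_1(y)\,dy$. For a.e.\ $z$ we have
$|w(z)-\bar w(t)|\le C\rho_jG(z)$. The derivative of $\bar w$ is the sum of a
flux term and a nonnegative term coming from $\pi$. The absolute value of the
flux term has integral at most $C(\rho_jG(z))^{p-1}$ over $(t,t+C\tau_j)$.
Therefore, a.e.\ in $Z$,
\begin{gather}
\rho_j|\nabla w_j|+\tau_j(\partial_tw_j)_-+(w-w_j)_+\le Ce_j,\label{pt1}\\
w_j-w\le Ce_j+C\rho_j^{-N}\pi\big(\overline B_{3\rho_j}(x)\times[t,t+C\tau_j]\big).\label{pt2}
\end{gather}
Let $0<\delta\le1$ and $\bar p=\max(p,p')$. If $e_j\ge\delta$, then
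$\rho_j^{-p}\le C\delta^{-\bar p}G^p$. Summing the geometric series pointwise, as
in \cite{HMN}, gives
\begin{equation}\label{carl}
\sum_{j\in J_k}\rho_j^{-p}|\{e_j\ge\delta\}|\le C\delta^{-\bar p}k^{1-p}.
\end{equation}

\step{Step 2: Proof of \eqref{c1} and \eqref{c2}.} If $w=1$ and $\Phi(w_j)<1$,
then $e_j\ge c$ by \eqref{pt1}. Hence
\begin{equation}\label{carl1}
\sum_{j\in J_k}\rho_j^{-p}|Z\cap\{U\ge k,\ \Phi(w_j)<1\}|\le Ck^{1-p},
\end{equation}
which implies \eqref{c1}. Next let
$S_j=Z\cap\{w\le1-3\eps,\ \Phi'(w_j)\ne0\}$. On $S_j$ we have $w_j-w\ge\eps$. By
\eqref{pt2}, \eqref{carl} and Fubini's theorem,
\[
|S_j|\le C\rho_j^pk^{1-p}+C\tau_j/k\le C\rho_j^pk^{1-p}.
\]
By convexity and \eqref{pt1}, the integral in \eqref{c2} is at most
\[
\frac C{n_k}\sum_{j\in J_k}k^{p-1}\rho_j^{-p}\iint_{S_j}\min(e_j,1)
\le C\delta+C\delta^{-\bar p}n_k^{-1}.
\]
Take $\delta=n_k^{-1/(1+\bar p)}$.

\step{Step 3: Proof of \eqref{c3}.} The derivatives of $\Phi(w_j)$ vanish where
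$\Phi(w_j)=1$. By convexity it is enough to show that
\begin{equation}\label{carl2}
\sum_{j\in J_k}\rho_j^{-p}|Z\cap\{U\ge K,\ \Phi(w_j)<1\}|\le C(k/K)^{p/N}K^{1-p}.
\end{equation}
For $K\le2k/c_0$ this follows from \eqref{carl1}. Let $K>2k/c_0$, and suppose
$U(z)\ge K$ and $\Phi(w_j(z))<1$. Then $w_j(z)<1$. Lemma \ref{harnack} with
$\lambda=k/c_0$ and the assumption on $\varphi_2$ give
$\avg_{B_{\rho_j}(x)}U(t)\le k/c_0$. For $R=\rho_j(2k/c_0K)^{1/N}$ it follows that
$\avg_{B_R(x)}U(t)\le K/2$. Thus $K/2\le CR\,M_x|\nabla T_KU|(z)$ for a.e.\ such
$z$, that is,
\[
\rho_j^{-p}\le C(k/K)^{p/N}K^{-p}\big(M_x|\nabla T_KU|(z)\big)^p .
\]
Sum the geometric series, integrate, and use \eqref{basic} to get \eqref{carl2}.
\end{proof}

\section{Uniqueness and stability}
By \eqref{tail}, the gradient of a weak solution misses $L^p$ by at most a
logarithm. For the elliptic $N$-Laplacian, information of this kind is known to
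give uniqueness \cite{GIS,DHM}. We combine that idea with the parabolic Lipschitz
truncation of Kinnunen and Lewis \cite{KL}; see also \cite{BBS}. We need a
version that allows a measure in the equation. Let $S=\tanh$.

\begin{lemma}\label{trunc}
Let $w\in L^1(\R;W^{1,1}_0(\Omega))$, let $F,f$ be integrable, and let $\nu$ be a
bounded measure on $\Omega\times\R$. Suppose that all four vanish for large
$|t|$, and that $w_t-\dv F+f=\nu$ in $\Omega\times\R$. Given $\alpha,\beta>0$, put
$\kappa=\alpha/\beta$. Let $M$ be the centred maximal operator over the cylinders
$P_r(z)=B_r(x)\times(t-\kappa r^2,t+\kappa r^2)$, and let
\[
O=\{M|\nabla w|>\alpha\}\cup\{M|F|>\beta\}\cup\{M(|f|+|\nu|)>\alpha\beta\}.
\]
Then, with $C=C(\Omega)$,
\[
\iint_{O^c}\big(S'(w)F\cdot\nabla w+fS(w)\big)\le\|\nu\|+\iint_O|f|+C\alpha\beta|O| .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: The test function.} The set $O$ is open and bounded. Let $d(z)$ be
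the distance to $O^c$ in the metric whose balls are the $P_r(z)$. For $\eps>0$
put $r(z)=\max(d(z),\eps)/10$. Then $|\nabla r|\le C$ and
$|r_t|\le C/(\kappa r)$. Also $0.9\,r(z)\le r\le1.1\,r(z)$ on
$P(z):=P_{r(z)}(z)$. By Fubini's theorem,
\begin{equation}\label{fub}
\iint|h|\le C\iint\big(\avg_{P(z)}|h|\big)\,dz .
\end{equation}
The same argument with radius $d/10$ gives $\iint_O|F|\le C\beta|O|$.

Let $\cK(z,\cdot)$ be a fixed smooth probability density on the unit cylinder,
rescaled to $P(z)$. Write $\cK h(z)=\iint\cK(z,z')h(z')\,dz'$, and set
\[
v=1_{\{\dist(x,\Omega^c)>3r(z)\}}\,\cK w,\qquad\phi=\cK[S(v)].
\]
Then $|\phi|\le1$, and $\phi$ is Lipschitz with compact support in
$\Omega\times\R$.

Fix $z$, and write $r=r(z)$ and $e=\alpha r+\alpha^2r^2$. A point of $O^c$ lies
within distance $10r$ of $z$. So the averages of $|\nabla w|$, $|F|$ and
$|f|+|\nu|$ over $P_{6r}(z)$ are at most $C\alpha$, $C\beta$ and $C\alpha\beta$.
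If $\dist(x,\Omega^c)>5r$, we use Poincar\'e's inequality in space and the
equation in time. They give a constant $c$ with
\begin{equation}\label{pp}
\avg_{P_{3r}(z)}|w-c|\le C\avg_{P_{3r}(z)}\big(r|\nabla w|+\kappa r|F|+\kappa r^2(|f|+|\nu|)\big)\le Ce .
\end{equation}
Otherwise $w(t)$ vanishes on a fixed fraction of $B_{6r}(x)$, and
$\avg_{P_{3r}(z)}|w-c|\le Ce$ holds with $c=0$. In both cases $|v-c|\le Ce$ on
$P(z)$. Hence $|\nabla\phi|\le C\min(1,e)/r\le C\alpha$.

\step{Step 2: The time derivative.} Let $B(s)=\int_0^s\xi S'(\xi)\,d\xi$. Since
$\iint\partial_t\cK[B(v)]=0$ and $\iint\partial_t\cK(z,z')\,dz'=0$, we have
$\iint w\phi_t=\iint\cR$, where
\[
\cR(z)=\iint\partial_t\cK(z,z')\int_{v(z)}^{v(z')}(w(z)-\xi)S'(\xi)\,d\xi\,dz' .
\]
By Step 1, $|\cR|\le C\kappa^{-1}r^{-2}\min(1,e)(|w-v|+e)$. Because
$e\min(1,e)\le C\alpha^2r^2$, it follows that $\avg_{P(z)}|\cR|\le C\alpha\beta$
for every $z$.

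Now let $z\in\Omega\times\R$ be a density point of $O^c$ and a Lebesgue point of
$w,\nabla w,F$. For small $\eps$ we have $r\equiv\eps/10$ on $P_\eps(z)$. Apply
the first inequality in \eqref{pp} to $w(z')-\nabla w(z)\cdot x'$ and $F-F(z)$.
This gives, uniformly on $P_{\eps/2}(z)$,
\[
v(x',t')=v(z)+\nabla w(z)\cdot(x'-x)+o(\eps),\qquad v(z)\to w(z).
\]
Hence $\phi(z)\to S(w(z))$ and $\nabla\phi(z)\to S'(w(z))\nabla w(z)$ as
$\eps\to0$. Where $r$ is constant, $\partial_t\cK$ has zero integral in $t'$ for
each $x'$. So the lower limit $v(x,t)$ in $\cR(x,t)$ can be replaced by
$v(x',t)$, and the inner integral then runs over an interval of length $o(\eps)$.
Therefore $\avg_{P(z)}|\cR|\to0$. This also holds, trivially, at points of $O^c$
outside $\overline\Omega\times\R$. By \eqref{fub} and dominated convergence,
$\limsup_{\eps\to0}\iint|\cR|\le C\alpha\beta|O|$.

Finally, let $\eps\to0$ in
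$\iint(F\cdot\nabla\phi+f\phi)=\iint\cR+\int\phi\,d\nu$, and use
$\iint_O|F||\nabla\phi|\le C\alpha\beta|O|$.
\end{proof}

For $h\ge0$ and $s=\min(1,p-1)$, define
\[
\cN(h)=\limsup_{R\to\infty}\frac1{\ln R}\iint h^{p-s}\min(h,R)^s .
\]
This functional is monotone, homogeneous of degree $p$, subadditive up to a
constant, and zero on $L^p$. For a weak solution $u$, split the integral at the
level $|u|=(C\ln R)^{1/q}$ and use \eqref{tail}. We find
\begin{equation}\label{Nu}
\cN(|\nabla u|)\le C(a,p)\sup_{k\ge1}\frac1k\iint|\nabla T_ku|^p,\qquad\text{and}\qquad
\cN(|\nabla u|)=0\ \text{ if }q>1.
\end{equation}

\begin{proposition}\label{stab}
Let $u,\tilde u$ be weak solutions with data $\sigma,\tilde\sigma$. Put
$y=u-\tilde u$, $H=|\nabla u|+|\nabla\tilde u|$ and
$\mathcal D=(A(\nabla u)-A(\nabla\tilde u))\cdot\nabla y$. For all $\eps,\delta>0$,
\begin{equation}\label{st}
\iint S'\Big(\frac y\delta\Big)\mathcal D+\delta\iint(g(u)-g(\tilde u))S\Big(\frac y\delta\Big)
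\le C\big(\eps^{1-p}\cN(|\nabla y|)+\eps\cN(H)+\delta\|\sigma-\tilde\sigma\|\big),
\end{equation}
where $C=C(\Omega,p,\Lambda)$.
\end{proposition}

\begin{proof}
Let $\vartheta(t)$ be smooth and nonincreasing, equal to $1$ near $0$ and to $0$
near $T$. Extend everything by zero to $t<0$. Apply Lemma \ref{trunc} with
$\alpha=\eps\lambda/\delta$, $\beta=\lambda^{p-1}/\delta$ and
\begin{gather*}
\delta w=\vartheta y,\qquad\delta F=\vartheta(A(\nabla u)-A(\nabla\tilde u)),\\
\delta f=\vartheta(g(u)-g(\tilde u))-\vartheta'y,\qquad\delta\nu=\vartheta(\sigma-\tilde\sigma).
\end{gather*}
Both $F\cdot\nabla w$ and $fS(w)$ are nonnegative. The weak $(1,1)$ inequality
holds with a constant independent of $\kappa$. It gives, as $\lambda\to\infty$,
\[
\delta^2\alpha\beta|O|\le C\lambda^{p-1}\iint_{\{|\nabla y|>\eps\lambda/2\}}|\nabla y|
+C\eps\lambda\iint_{\{H>c\lambda\}}H^{p-1}+C\delta\|\sigma-\tilde\sigma\|+o(1).
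\]
Average this over $\lambda\in(1,R)$ with respect to $d\lambda/\lambda$, and let
$R\to\infty$. Along some sequence $\lambda\to\infty$, the upper limit of
$\delta^2\alpha\beta|O|$ is then bounded by the right-hand side of \eqref{st}. In
particular $|O|\to0$. Use Fatou's lemma, first as $\lambda\to\infty$ and then as
$\vartheta\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(i)]
Let $\sigma=\tilde\sigma$. Taking $\eps=1$ and $\delta\to\infty$ in \eqref{st}
shows that $\mathcal D\in L^1$. By \eqref{A}, $H^p$ is then integrable on
$\{|\nabla y|\ge\eps'H\}$ for every $\eps'>0$. So
$\cN(|\nabla y|)\le C(\eps')^p\cN(H)$, and hence $\cN(|\nabla y|)=0$. Letting
$\eps\to0$ in \eqref{st} gives $u=\tilde u$.
\end{proof}

\begin{proposition}\label{closed}
The set of data $\sigma$ for which \eqref{P} has a solution is closed in total
variation.
\end{proposition}

\begin{proof}
Let $u_i$ be solutions with data $\sigma_i\to\sigma$. We claim that $(g(u_i))$ is
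equi-integrable. If $q>1$, then \eqref{Nu} and \eqref{st} with $\delta\to0$ give
$\|g(u_i)-g(u_j)\|_1\le C\|\sigma_i-\sigma_j\|$. If $q=1$, then \eqref{solbd},
\eqref{Nu} and \eqref{st} give, for every measurable $E$,
\[
\iint_E|g(u_i)|\le\iint_{\{|u_i-u_j|>\delta\}}|g(u_i)-g(u_j)|+e^{a\delta}\iint_Ee^{a|u_j|}
\le\frac C\delta+C\|\sigma_i-\sigma_j\|+e^{a\delta}\iint_Ee^{a|u_j|}.
\]
Fixing $\delta$ and $j$ large proves the claim. Now take a diagonal sequence from
the approximations that define the $u_i$. By Lemma \ref{comp} and Vitali's
theorem, a subsequence converges to a solution with datum $\sigma$.
\end{proof}

\section{Applications}
\subsection{Data controlled by Hausdorff measures}
We begin with an analogue of the decomposition theorem of \cite{BLOP}. Let $\cH$
be $\cH_1$ or $\cH_2$. Let $P$ range over the corresponding balls or cylinders,
and let $\mathrm w(P)$ be the weight of $P$ in the definition of $\cH$.

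\begin{lemma}\label{dens}
Let $0\le\lambda\le c\cH$ be a bounded measure, and let $c'>c$. There are compact
sets $E$, with $\lambda(E^c)$ arbitrarily small, such that
$\lambda(E\cap P)\le c'\mathrm w(P)$ for all $P$ of sufficiently small radius.
\end{lemma}

\begin{proof}
Call $P$ heavy if $\lambda(P)>c'\mathrm w(P)$. Let $G_\delta$ be the union of the
heavy sets of radius less than $\delta$, and let $G=\bigcap_\delta G_\delta$.
Take an open set $O\supset G$. Vitali's selection gives disjoint heavy sets
$P_i\subset O$, of radius less than $\delta$, such that for every $n$
\[
G\subset\bigcup_{i\le n}\overline{P_i}\cup\bigcup_{i>n}P_i^*.
\]
Here $P_i^*$ is concentric with $P_i$, and its radius is larger by a fixed
factor. We have $\sum\mathrm w(P_i)\le\lambda(O)/c'$ and
$\mathrm w(P_i^*)\le C\mathrm w(P_i)$. It follows that $\cH(G)\le\lambda(G)/c'$,
and therefore $\lambda(G)=0$. Take $E\subset G_\delta^c$ with $\delta$ small.
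\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(ii)]
By Proposition \ref{closed} and Lemma \ref{dens}, we may restrict the data to
compact sets and multiply $\omega$ by a factor less than one. So assume that
$\omega$ and $\mu$ have compact supports in $\Omega$ and in
$\Omega\times(2t_0,T)$, where $t_0>0$. Assume also that, for some $0<b<b_*$, all
centres and all small $\rho$,
\[
|\omega|(B_\rho)\le b|B_\rho|h_1(\rho),\qquad|\mu|(Q_\rho)\le2M_2\rho^Nh_2(\rho).
\]
The mollifications $\omega_n$, $\mu_n$ and $|\mu|_n$ satisfy the same bounds. Let
$u_n$ and $U_n$ be the energy solutions of
\[
Lu_n+g(u_n)=\mu_n+\omega_n\otimes\delta_0,\qquad LU_n=|\mu|_n .
\]
For large $n$, $U_n=0$ on $\{t\le t_0\}$. By Lemma \ref{comp} it suffices to show
that $g(u_n)$ is equi-integrable. By symmetry we consider only $g(u_n)_+$.

\step{Step 1: $e^{2aU_n^q}$ is bounded in $L^1$.} Fix $\eps>0$ with
$2a(2q\eps)^q<p\ln2$, and put $H_j=\max(\eps j^{1/q-1},K2^{-j})$. Write
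$h=h_2(\rho_j)$, so that $h/H_j\le2/\eps$. An interval of length
$\rho_j^pH_j^{2-p}$ is covered by at most $2+(H_j/h)^{2-p}$ open intervals of
length $\rho_j^ph^{2-p}$. Hence there is $j_1$, independent of $K$, such that for
$j\ge j_1$ the cylinders of Lemma \ref{morrey} carry mass at most
\[
2M_2\big(4/\eps+(2/\eps)^{p-1}\big)H_j\rho_j^N .
\]
Choose $M_2$ so that the coefficient equals $\delta$. The remaining hypotheses of
that lemma hold if $K$ is large. Since $k_j\le q\eps j^{1/q}+K$, we obtain
$|\{U_n>2q\eps j^{1/q}+2K\}|\le C2^{-pj}$. This proves the claim.

\step{Step 2: A good time.} Fix $b'\in(b,b_*)$. Use \eqref{kato} with a cut-off
equal to $1$ on $B_\rho(y)$ and supported in a slightly larger ball, and estimate
the flux by Lemma \ref{short}. We find $\kappa>0$ such that, for small $\rho$ and
all $y$,
\[
\avg_{B_\rho(y)}u_n^+(t)\le b'h_1(\rho)\qquad\text{when }t=\kappa\rho^ph_1(\rho)^{2-p}.
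\]
Under this relation, $h_1(\rho)^q\sim\frac1p\ln\frac1t$ as $t\to0$. Choose
$a<a_1<a_2$ with $b'(a_2/p)^{1/q}<1$, and let $I_k=(e^{-a_2k^q},e^{-a_1k^q})$.
For large $k$ and $t\in I_k$, the averages above are at most $(1-2\eps')k$ for
some fixed $\eps'>0$, and $\rho^p\le Ctk^{p-2}$. By \eqref{poin}, with the levels
$(1-\eps')k$ and $k$,
\[
k\,|\{u_n(t)>k\}|\le Ctk^{-1}\int|\nabla T_ku_n(t)|^p\qquad\text{for a.e.\ }t\in I_k .
\]
By \eqref{tail}, $\iint(u_n-Rk)_+\le Ce^{-a_2k^q}$ for a fixed large $R$.
Combining these bounds with \eqref{basic} gives
\[
\int_{I_k}\int(u_n-k)_+\,dx\,\frac{dt}t\le C .
\]
Since $\int_{I_k}dt/t=(a_2-a_1)k^q$, there is $t_{n,k}\in I_k$ with
$\int(u_n(t_{n,k})-k)_+\le Ck^{-q}$.

\step{Step 3: End of proof.} Apply \eqref{kato} on $(t_{n,k},T)$ with
$\tilde u=U_n$ and $\phi=1$. We get
\begin{equation}\label{late}
\iint_{\{t>e^{-a_1k^q},\ u_n>U_n+k\}}g(u_n)\le Ck^{-q}.
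\end{equation}
Together with Step 1, this gives equi-integrability on $\{t>t_0\}$. Next choose
$s>1$ with $as^q<a_1$. As $U_n=0$ for $t\le t_0$, \eqref{late} gives
\[
\iint_{\{t\le t_0,\ k<u_n\le sk\}}g(u_n)\le Ck^{-q}+|\Omega|e^{(as^q-a_1)k^q}.
\]
The right-hand side is summable over $k=s^i$, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(iii)]
By symmetry and inner regularity, it suffices to show that
$\omega(E)\le b\cH_1(E)$ whenever $b>b_*$ and $E\subset\Omega$ is compact with
$\cH_1(E)<\infty$. Choose $a'<a$ and $\eps>0$ with $a'b^q>p+\eps$. Cover $E$ by
finitely many balls $B_{r_i}(x_i)$ that meet $E$, with $r_i<\delta$ and
$\sum|B_{r_i}|h_1(r_i)\le\cH_1(E)+\eps$. Let $0\le\chi_i\le1$ equal $1$ on
$B_{r_i}(x_i)$ and vanish outside $B_{(1+\eps)r_i}(x_i)$, with
$|\nabla\chi_i|\le(\eps r_i)^{-1}$. Test the equation with
\[
\phi=\max_i\ \chi_i(x)\,(1-tr_i^{-p-\eps})_+ .
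\]
Where the $i$-th function attains the maximum, use
$u\le bh_1(r_i)+(u-bh_1(r_i))_+$. Grouping the radii dyadically, we obtain
\begin{align*}
\int\phi\,d\sigma-\iint g(u)\phi\le{}&b(1+\eps)^N(\cH_1(E)+\eps)\\
&+C\sum_{\rho_j<2\delta}\Big(\rho_j^{-p-\eps}\iint(u-b\gamma_j)_+
+\frac1{\eps\rho_j}\iint_{\{t<\rho_j^{p+\eps}\}}|\nabla u|^{p-1}\Big).
\end{align*}
By \eqref{tail} and H\"older's inequality, the two terms in the sum are
$O(\rho_j^{a'b^q-p-\eps})$ and $O(\rho_j^{(p+\eps)(1-(p-1)/s)-1})$ for any $s<p$
close to $p$. Both exponents are then positive, so the sum tends to zero with
$\delta$. At the same time $\phi\to1_{E\times\{0\}}$ pointwise. Let $\delta\to0$,
and then $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(iv)]
The gauge $\varpi(\rho)=\rho^{N-p}h_2(\rho)^{p-1}$ satisfies
$1\le\varpi(2\rho)/\varpi(\rho)\le2^{N-1}$ for small $\rho$. The usual dyadic
Cantor construction gives a compact set $E\subset\Omega$ and a probability
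measure $\lambda$ on $E$ such that $\lambda(B_\rho)\le C\varpi(\rho)$ and $E$ is
covered by $C/\varpi(\rho)$ balls of radius $\rho$. Then
$\mu=m\lambda\otimes dt$ satisfies $\mu\le Cm\cH_2$.

Suppose a solution $u$ exists. Let $\chi_r(x)$ be an affine function of
$\ln\dist(x,E)$ for $r\le\dist(x,E)\le\sqrt r$, equal to $1$ nearer to $E$ and to
$0$ farther away. The $\rho$-neighbourhood of $E$ has measure at most
$C\rho^ph_2(\rho)^{1-p}$. Hence $\int|\nabla\chi_r|^p\le Ch_1(r)^{1-p}$. Test the
equation with $\chi_r(x)\vartheta(t)$, for a fixed nonzero
$0\le\vartheta\in C_c^\infty(0,T)$. Split the flux at $|u|=k:=Rh_1(r)$, with
$R=R(a,p,q)$ large. By \eqref{solbd} and \eqref{tail},
\[
m\le C(mk)^{1/p'}h_1(r)^{-1/p'}+o(1)=Cm^{1/p'}+o(1)\qquad(r\to0),
\]
where $C$ is independent of $m$. This is impossible for large $m$.
\end{proof}

\subsection{Arbitrary data}
From now on $p>2N/(N+1)$. Theorem \ref{T2} rests on two propositions.

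\begin{proposition}\label{nec}
Suppose that \eqref{P} has a solution. Let $0<\theta<1$, and let $U$ be a
potential of $\nu=\theta\sigma^+$. Then $\Theta_U\le b_*$ holds $\sigma^+$-a.e.
\end{proposition}

\begin{proof}
\emph{Step 1: Choice of the cut-off.} Suppose not. Then there are $b>b_*$ and an
interval $I$ such that, for $z$ in a set of positive $\sigma^+$-measure, the set
$\{j:U_{j,I}(z)>b\gamma_j\}$ does not have density zero. Choose
$1/b<c_1<c_2<1/b_*$. Then choose $\eps>0$ and $a'<a$ with
\begin{equation}\label{gap}
a'(1-4\eps)^q>pc_2^q .
\end{equation}
Define $\eta_k$ by \eqref{eta}, with $\supp\varphi_1\subset B_1$ and
$\supp\varphi_2\subset I$. If $j\in J_k$ and $U_{j,I}(z)>b\gamma_j$, then
$w_j(z)=1$.

Let $k_i=(c_2/c_1)^i$. The blocks $J_{k_i}$ partition the large integers, and the
length of each is comparable to its last element. Hence there are $\delta>0$ and
a compact set $E\subset D$ such that
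\[
\sigma^+(E)>0,\qquad\sigma^-(E)=0,\qquad\limsup_{i\to\infty}\eta_{k_i}>\delta\ \text{ on }E .
\]
On the other hand, $w_j\le CM_tM_xU/k$, and $U\in L^s$ for some $s>1$. So at
Lebesgue-a.e.\ point, $\eta_k=0$ for all large $k$. In particular $|E|=0$.

Let $\zeta\in C_c^\infty(D)$, with $0\le\zeta\le1$ and $\zeta=1$ on $E$, and put
$Z=\supp\zeta$. By compactness, for every large $i_0$ there is $i_1$ such that
\[
\eta:=\min\Big(1,\ \delta^{-1}\sum_{i=i_0}^{i_1}\eta_{k_i}\Big)=1\quad\text{on }E .
\]
Moreover $\eta\to0$ a.e.\ in $Z$ as $i_0\to\infty$.

\step{Step 2: Comparison of masses.} Let $u$ be the solution and $K>0$. Put
$y=U-u-K$ and $F=A(\nabla U)-A(\nabla u)$. For the approximations $U_n$ and
$u_n$, write \eqref{kato} with the weight $\zeta(1-\eta)$, and add the difference
of the equations tested with $\zeta\eta$. Let $n\to\infty$, using Lemma
\ref{comp} and the fact that $F=0$ a.e.\ on $\{y=0\}$. We obtain
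\begin{equation}\label{hopf}
\begin{aligned}
\sigma^+(E)\le{}&\int\zeta\,d(\nu+\sigma^-)+\iint\zeta|g(u)|
+\iint\Big((y_++\eta y_-)|\zeta_t|+(1_{\{y>0\}}+\eta)|F||\nabla\zeta|\Big)\\
&+\iint_{Z\cap\{y\le0\}}\big(y_-(\eta_t)_-+|F||\nabla\eta|\big).
\end{aligned}
\end{equation}
We estimate the last integral with $\eta_k$ in place of $\eta$, for
$k\ge K/\eps$. On $\{y\le0\}$ we have $U\le|u|+K$ and $y_-\le|u|+K$. Put
$k'=(1-4\eps)k$.

On the part where $|u|\le k'$, we have $U\le(1-3\eps)k$ and $y_-\le k$, and the
integral of $|F|^{p'}$ is at most $Ck$. By \eqref{c2} and H\"older's inequality,
this part contributes at most $Ck^{-\alpha/p}$.

On the part where $|u|>k'$, the slicing used for \eqref{tail} gives
$\iint y_-\le Ce^{-a'k'^q}$ and $\iint|F|\le Ce^{-a'k'^q/p}$. By \eqref{lip} and
\eqref{gap}, this part contributes at most $Ce^{-ck^q}$.

These bounds are summable over $k=k_i$. So the last integral in \eqref{hopf}
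tends to zero as $i_0\to\infty$. Let $i_0\to\infty$, then $K\to\infty$, and then
$\zeta\to1_E$. We arrive at $\sigma^+(E)\le\theta\sigma^+(E)$, a contradiction.
\end{proof}

\begin{proposition}\label{suf}
Suppose that $\sigma^\pm$ have potentials $U^\pm$, the second relative to
$-A(z,-\xi)$, such that $\|\Theta_{U^\pm}\|_{L^\infty(\sigma^\pm)}<b_*$. Then
\eqref{P} has a solution.
\end{proposition}

\begin{proof}
Let $\nu_n^\pm\ge0$ be the regular measures that define $U^\pm$, and put
$g_m=T_m\circ g$. Let $u_n^m$ be the energy solution of
$Lu+g_m(u)=\nu_n^+-\nu_n^-$. By Lemma \ref{comp}, $u_n^m\to u^m$ along a
subsequence. By comparison, $-U^-\le u^m\le U^+$. It suffices to prove that
$g_m(u^m)$ is equi-integrable. Indeed, the positive and negative parts of
$\nu_n^+-\nu_n^-$ converge narrowly to $\sigma^\pm$, so a diagonal sequence
$u_{n(m)}^m$ then yields a solution by Lemma \ref{comp}. By symmetry we treat
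only the positive part, and write $U=U^+$.

\step{Step 1: Choice of the cut-off.} Let $0<b<b_*$ be such that $\Theta_U\le b$
holds $\sigma^+$-a.e. Choose $1/b_*<c_1<c_2<1/b$, with $c_2/c_1$ so close to $1$
that the intervals $(cc_0)^{p-2}I_0$, $c\in[c_1,c_2]$, all contain a
nondegenerate compact interval $I_1$. Take $\varphi_1$ positive on $B_3$. Take
$\varphi_2$ supported in $I_1$ and positive in its interior. Let $I$ be a
rational open interval compactly contained in that interior. Choose $\eps'>0$
with $b':=(1-\eps')/c_2>b$.

Apply (DG) to $U/k$, rescaled by $\rho_j$ in space and by $\tau_j$ in time. The
structure constants are uniform for $j\in J_k$. So we can fix $\eps$ so small
that
\[
\Phi(w_j(z))>0\quad\Longrightarrow\quad U_{j,I}(z)\ge(1-\eps')k>b'\gamma_j .
\]
For $\sigma^+$-a.e.\ $z$, the indices satisfying the last inequality have density
zero. Since $n_k\asymp\max J_k$, it follows that
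\begin{equation}\label{etazero}
\eta_k\to0\quad\sigma^+\text{-a.e.\ as }k\to\infty .
\end{equation}
Because $pc_1^q>a$, we can fix $s>1$ with $as^q<pc_1^q$. Put $k_i=s^i$.

\step{Step 2: Summation over the levels.} Write $u=u^m$. Passing to the limit in
\eqref{kato} gives, for $k>0$ and Lipschitz $\phi\ge0$,
\begin{equation}\label{klim}
\iint_{\{u>k\}}g_m(u)\phi\le\int\phi\,d\sigma^+
+\iint_{\{u>k\}}\big((u-k)\phi_t-A(\nabla u)\cdot\nabla\phi\big).
\end{equation}
Let $\zeta\in C_c^\infty(D)$ with $0\le\zeta\le1$, and put $Z=\supp\zeta$. For
large $i_0$, set $\bar\eta_i=\max_{i_0\le l\le i}\eta_{k_l}$ and
$\bar\eta_{i_0-1}=0$. Use \eqref{klim} with $(k,\phi)=(k_{i_0},1-\zeta)$, and with
$(k,\phi)=(k_i,\zeta(\bar\eta_i-\bar\eta_{i-1}))$ for $i_0\le i\le i_1$. Add
these inequalities.

At a level $r\in(k_i,k_{i+1}]$, the weights with $k<r$ add up to
$1-\zeta+\zeta\bar\eta_{\min(i,i_1)}$. Each first derivative of this sum is
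bounded by $|\partial\zeta|+1_Z\sum_{l=i_0}^i|\partial\eta_{k_l}|$. Write
$u-k=\int_k^udr$ in the time terms, and let $i_1\to\infty$. Since $u\le U$, we
get
\begin{equation}\label{sum}
\begin{aligned}
\iint_{\{u>k_{i_0}\}}g_m(u)\le{}&\int\Big(1-\zeta+\zeta\sup_{i\ge i_0}\eta_{k_i}\Big)d\sigma^+
+C_\zeta\iint_{\{u>k_{i_0}\}}\big(u+|\nabla u|^{p-1}\big)\\
&+\sum_{i\ge i_0}\Big(R(k_i)+g(k_{i+1})\iint_{Z\cap\{U\ge k_i\}}(1-\eta_{k_i})\Big),
\end{aligned}
\end{equation}
where
\[
R(k)=\iint_{Z\cap\{u>k\}}\big(u|\partial_t\eta_k|+\Lambda|\nabla u|^{p-1}|\nabla\eta_k|\big).
\]

\step{Step 3: End of proof.} Split $R(k)$ over the sets
$\{K<u\le2K\}\subset\{U\ge K\}$ with $K=2^lk$. By \eqref{c3}, \eqref{basic} and
H\"older's inequality,
\[
R(k)\le C\sum_{l\ge0}\big(k^{-q}2^{-l(p-2+p/N)}+k^{-q/p}2^{-l/N}\big)\le Ck^{-q/p}.
\]
Here we used $p-2+p/N>0$. By \eqref{c1}, the other term in the series in
\eqref{sum} is at most $Ce^{(as^q-pc_1^q)k_i^q}$. So the series tends to zero as
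$i_0\to\infty$, uniformly in $m$. The term with $C_\zeta$ does the same, by
\eqref{basic} and Lemma \ref{comp}. Using \eqref{etazero}, we conclude that
\[
\lim_{k\to\infty}\ \sup_m\iint_{\{u^m>k\}}g_m(u^m)\le\int(1-\zeta)\,d\sigma^+ .
\]
The right-hand side can be made arbitrarily small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
If \eqref{P} has a solution, then Proposition \ref{nec} and its counterpart for
$\sigma^-$ give $\Theta\le b_*$. If $\Theta<b_*$, then Proposition \ref{suf}
gives a solution with datum $\theta\sigma$ for every $\theta<1$, and Proposition
\ref{closed} gives one with datum $\sigma$. Thus $\Theta$ is determined by the
set of $a$ for which \eqref{P} is solvable, and so does not depend on the
potentials chosen.

In the homogeneous case we may take $U_\theta^\pm=\theta U^\pm$, where $U^\pm$
are potentials of $\sigma^\pm$. Then $\Theta_{U_\theta^\pm}=\theta\Theta_{U^\pm}$.
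Hence Proposition \ref{suf} applies to every $\theta\sigma$ as soon as
$\Theta\le b_*$, and we conclude as before.
\end{proof}

\end{document}
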